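\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\mg}{m_{3/2}}
\newcommand{\DR}{\Delta_{\cal R}}
\newcommand{\nr}{n_{\rm run}}

\begin{document}

\title{Low-scale Racetrack Inflation without Brane Flux and the Scale of Gaugino Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Volume modulus inflation in racetrack models with a gravitino mass of tens of TeV has so far relied on magnetized $D7$-branes, which supply condensate prefactors of order $e^{100}$ or larger. We show that three condensates with prefactors of order one suffice. Near a triple zero of the superpotential, the anti-brane uplift tilts a quartic potential so that an inflection point lies next to a Minkowski minimum. We prove that such solutions exist, with a stable axion, in an explicit range of parameters. At fixed volume they give the observed density perturbations for arbitrarily small $\mg$. For real parameters, bounded volume and a modulus no lighter than the gravitino, we also prove that two condensates have no such low-scale limit, and that three have no other. In this limit the gauge groups and the volume drop out of the predictions. The modulus-mediated gaugino mass $M_0$ obeys $H_{\rm inf}=3\sqrt3\,|M_0|$, and is fixed by $\mg$ together with the amplitude and running of the scalar spectrum, giving $|M_0|\simeq1.8~{\rm TeV}\,(\mg/100~{\rm TeV})^{6/5}$. The tachyonic sleptons of the magnetized model are absent.
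\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts well for the observed primordial perturbations, but its energy scale is unknown. If the inflaton is a string modulus, that scale is set by the potential which also stabilizes the extra dimensions and breaks supersymmetry. Cosmological data can then constrain the superparticle masses.

In KKLT compactifications~\cite{KKLT}, Kallosh and Linde found that the Hubble scale is typically bounded by the gravitino mass, $H_{\rm inf}\lesssim\mg$~\cite{KL}. Linde and Westphal showed that a racetrack with two gaugino condensates supports inflation at an inflection point of the volume modulus~\cite{LW} (see also~\cite{BO2,BGM}). With ordinary prefactors, the amplitude of the perturbations puts $\mg$ at $10^7$--$10^8$ GeV in the examples of~\cite{LW,BO2}.

Allahverdi, Dutta and Sinha lowered the scale to $H_{\rm inf}\sim\mg\sim30$ TeV, and observed that the density perturbations then affect the soft masses~\cite{ADS}. They used magnetic flux on the $D7$-branes to multiply the condensates by factors of order $e^{300}$. Their example has tachyonic sleptons, and its final vacuum energy is comparable to the inflationary one. Downes, Dutta and Sinha later treated the model by catastrophe theory~\cite{DDS}. They showed how to cancel the vacuum energy and obtained scaling laws in the separation of the critical points. They again concluded that a low scale calls for prefactors of $e^{100}$--$e^{1000}$.

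In this paper we remove that requirement. With a third condensate, $W$, $W'$ and $W''$ can all be small at the same point. We solve the model near such a point and obtain three results.

$(1)$ For any three distinct exponents and any volume, there are inflationary solutions with vanishing vacuum energy, a stable axion, the observed amplitude and tilt, and arbitrarily small $\mg$. At $\mg\simeq30$ TeV the prefactors can lie between $0.5$ and $5$ in magnitude, and $H_{\rm inf}\simeq2.5$ TeV.

$(2)$ At leading order these solutions satisfy
\be\label{main}
H_{\rm inf}=3\sqrt3\,|M_0|,\qquad
|M_0|^5=\frac{\sqrt2}{36\pi}\,\frac{\mg^6}{\DR\,|\nr|\,M_{\rm P}}.
\ee
Here $M_0$ is the modulus-mediated gaugino mass, $\DR^2$ is the scalar power spectrum and $\nr=dn_s/d\ln k$. No parameter of the superpotential appears.

$(3)$ Under the assumptions of Section~\ref{third}, three is the smallest number of condensates for which $\mg$ can be made arbitrarily small at bounded volume. With three condensates, our solutions are the only way to do so.

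Several ingredients are known. Our limiting quartic potential is the cusp normal form used in~\cite{DDS}, and also the potential of renormalizable inflection point inflation~\cite{poly}. Badziak and Olechowski used three condensates for the opposite hierarchy, $H_{\rm inf}\gg\mg$, with an axionic inflaton~\cite{BO1}. Three exponentials also appear in~\cite{MRS}, for a small K\"ahler modulus. What is new here is the limit in which the racetrack reduces to the cusp with all coefficients fixed by $\mg$ and $M_0$, together with its existence and uniqueness. Like the works above, we stay within four-dimensional supergravity and do not construct a global compactification.

Section II sets up the model. Section III gives the inflationary solutions, and Section IV their soft masses. We conclude in Section V. The proofs are in the appendices.

\section{The Model: Single K\"ahler Modulus Racetrack with Three Condensates}

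We take the dilaton and complex structure moduli to be fixed by background fluxes, and set $M_{\rm P}=2.435\times10^{18}$ GeV to one. For the modulus $T=\sigma+i\tau$,
\bea\label{setup}
K&=&-3\ln(T+\overline T),\nn\\
W&=&W_{\rm flux}+\sum_{i=1}^3A_ie^{-a_iT},\qquad a_i=\frac{2\pi}{N_i}.
\eea
The $N_i$ are distinct, and $W_{\rm flux}$ and the $A_i$ are real. There is no flux on the $D7$-branes. Anti-$D3$-branes add $C/\sigma^2$ to the $F$-term potential, with $C>0$. The total potential is
\be\label{U}
V=\frac{U}{6\sigma^2},\qquad U=\sigma|W'|^2-3\,{\rm Re}(W'\overline W)+6C .
\ee
It is even in $\tau$, so motion along $\tau=0$ is consistent. On that line we define $D=2\sigma D_TW=2\sigma W'-3W$. Differentiating Eq.~(\ref{U}) gives
\bea
U_{,\sigma}&=&W''D-2W'^2,\label{Us}\\
U_{,\sigma\sigma}+U_{,\tau\tau}&=&4W''(\sigma W''-2W').\label{lap}
\eea
The order parameters of supersymmetry breaking are the vacuum values of
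\be\label{order}
\mg=\frac{W}{(2\sigma)^{3/2}},\qquad M_0=\frac{F^T}{2\sigma}=-\frac{D}{3(2\sigma)^{3/2}},
\ee
where we choose the overall sign of $W$ so that $\mg>0$. The vacuum energy is $3M_0^2-3\mg^2+C/\sigma^2$.

We trade $(W_{\rm flux},A_i)$ for four parameters $(\sigma_0,\hat W,\delta,\mu)$, defined by the following values at $T=\sigma_0$:
\bea\label{data}
&&W=\hat W(1-\delta\mu),\qquad \sigma_0W'=\tfrac32\hat W,\nn\\
&&W''=0,\qquad \sigma_0^3W'''=\tfrac32\hat W\delta^{-3}.
\eea
For $|\delta|\ll1$ the superpotential is close to one with a triple zero. Let $\nu_i=a_i\sigma_0$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $\nu_i$. Lagrange interpolation solves Eq.~(\ref{data}):
\bea\label{Ai}
A_i&=&-\frac{3\hat We^{\nu_i}}{2\nu_i}\,\frac{\delta^{-3}+\nu_j\nu_k}{(\nu_i-\nu_j)(\nu_i-\nu_k)},\nn\\
W_{\rm flux}&=&\hat W\left[1-\delta\mu+\frac{3(\delta^{-3}+e_2)}{2e_3}\right],
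\eea
where $\{i,j,k\}=\{1,2,3\}$. Note that $\mu$ enters only through $W_{\rm flux}$.

\section{Low-scale Inflation near a Triple Zero of the Superpotential}

We introduce a rescaled field $y$ and a function $g(y)$ by
\bea
\sigma=\sigma_0\rho,&\qquad&\rho=1+\delta^2y,\nn\\
W'=\frac{3\hat W}{2\sigma_0}\,w,&\qquad& w=1+\delta g(y).
\eea
Primes on functions of $y$ denote $d/dy$. Since $\prod_i(\partial_T+a_i)$ annihilates $W'$, we have
\be\label{ode}
g'''=-\kappa g''-e_2\delta^4g'-e_3\delta^5w,\qquad \kappa\equiv e_1\delta^2,
\ee
with $g(0)=g'(0)=0$ and $g''(0)=1$. Integrating $W'$ gives
\bea
W&=&\hat W\Big[1-\delta\mu+\tfrac32\delta^2y+\tfrac32\delta^3\!\int_0^y\! g\Big],\quad D=3\hat W\delta f,\nn\\
f&=&\mu+g-\tfrac12\delta y+\delta^2\Big(yg-\tfrac32\int_0^y g\Big).\label{f}
\eea
With $\hat m=\hat W/(2\sigma_0)^{3/2}$, Eqs.~(\ref{U}) and (\ref{Us}) become
\be\label{exact}
V=3\delta^2\hat m^2\,\frac{u(y)}{\rho^2},\qquad u'=2(g'f-w^2).
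\ee
The integration constant in $u$ is set by $C$. Equation~(\ref{exact}) is exact.

Now let $\delta\to0$ at fixed $\nu_i$. Then $g\to y^2/2$ and $u'\to y^3+2\mu y-2$, uniformly with all derivatives on bounded intervals. For $\mu=-3/2$ this cubic is $(y+1)^2(y-2)$. Choosing $C$ to cancel the vacuum energy, we get
\be\label{u0}
u\to\tfrac14(y-2)^2(y^2+4y+6).
\ee
There is a stationary inflection point at $y_1=-1$, with $u=27/4$ and $u'''=-6$. There is a Minkowski minimum at $y_2=2$, with $u''=9$ and $f=1/2$. The limiting potential exceeds its inflationary value for $y>3$, so the field is trapped after inflation. From Eq.~(\ref{lap}), the axion mass along the path is
\be
m_\tau^2\to2(y^2+3)\,\mg^2/\delta^2>0 .
\ee

The solution also exists at finite $\delta$. In Appendix~\ref{appA} we prove the following statement. {\it Suppose that}
\be\label{range}
0<|\delta|\le\frac1{20},\qquad\kappa\le\frac1{10},\qquad e_3|\delta|^5\le\frac1{500}.
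\ee
{\it Then there are $\mu_*\in(-2,-1)$ and $C>0$ for which the exact potential has a stationary inflection point $y_1\in(-\frac32,-\frac12)$ with $V'''<0$, and a non-degenerate Minkowski minimum $y_2\in(1,3)$. On $[y_1,y_2]$ the potential decreases strictly and $m_\tau^2>0$. Any sufficiently small negative slope at the inflection point is obtained by raising $\mu$ and readjusting $C$.}

\subsection{Inflection point inflation}

Let $\phi=\sqrt{3/2}\,\ln\sigma$ be the canonical field, shifted to vanish at the inflection point. Near that point
\be\label{cubic}
V\simeq V_0\left[1-\lambda_1\phi-\frac{\lambda_3}{3}\phi^3\right],\qquad V_0=3H_{\rm inf}^2 .
\ee
Equation~(\ref{u0}) and the first-order corrections of Appendix~\ref{appB} give
\bea
H_{\rm inf}&=&\tfrac{3\sqrt3}{2}\,|\delta|\,\mg\left(1-\tfrac12\delta\right),\label{H}\\
\lambda_3&=&\left(\tfrac23\right)^{7/2}\delta^{-6}\left(1+\kappa-\tfrac32\delta\right),\label{l3}\\
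m_\sigma&=&3\sqrt2\,|\delta|^{-1}\mg\left(1-\tfrac23\kappa-\delta\right),\label{ms}\\
M_0&=&-\tfrac12\,\delta\,\mg\left(1+\tfrac23\kappa+\tfrac32\delta\right),\label{M0}
\eea
where $m_\sigma$ is the inflaton mass in the vacuum. The relative errors are of order $(|\delta|+\kappa)^2+e_3|\delta|^5$. Equation~(\ref{l3}) shows that $\lambda_3$ can be made large at fixed $a_i\sigma$.

Slow roll takes place for $|\phi|\lesssim1/\lambda_3\sim\delta^6$. The quartic term matters only at $|\phi|\sim\delta^2$, and $m_\tau/H_{\rm inf}\sim\delta^{-2}$. The standard single-field analysis of Eq.~(\ref{cubic}) therefore applies~\cite{BDKM,LW}. The field advances by $\lambda_1+\lambda_3\phi^2$ per e-folding. At $N_*$ e-foldings before the end it sits at $\phi=\sqrt{\lambda_1/\lambda_3}\,\cot\theta$, where $\theta=N_*\sqrt{\lambda_1\lambda_3}$. To lowest order in slow roll,
\bea\label{obs}
\DR&=&\frac{H_{\rm inf}\sin^2\theta}{2\pi\lambda_1},\qquad n_s=1-\frac{4\theta\cot\theta}{N_*},\nn\\
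\nr&=&-\frac{4\theta^2}{N_*^2\sin^2\theta}.
\eea
Both $\lambda_1$ and $N_*$ cancel in the product $\DR|\nr|=2H_{\rm inf}\lambda_3/\pi$. Hence
\be\label{norm}
\DR\,|\nr|=\frac{8\sqrt2}{9\pi}\,\frac{\mg}{|\delta|^5}\,(1+\kappa-2\delta).
\ee

For each $\delta$ we now use $\mu$ to fit $n_s$, $C$ to cancel the vacuum energy, and $\hat W$ to fit $\DR$. The result is $\mg\propto|\delta|^5$, up to the logarithmic variation of $N_*$. The gravitino mass can thus be lowered at fixed volume, and by Eq.~(\ref{Ai}) the prefactors decrease along with it, as $A_i\propto\mg^{2/5}$.

\subsection{Model parameters and examples}

At the pivot $k=0.05~{\rm Mpc}^{-1}$, with matter domination until the inflaton decays, the usual matching~\cite{Planck} gives
\be
N_*\simeq61.3+\tfrac14\ln V_0+\tfrac16\ln(\Gamma_\sigma/H_{\rm inf}).
\ee
For $\Gamma_\sigma\simeq m_\sigma^3/2\pi$ this lies between 36 and 38 in the examples below. We take $N_*=37$, $n_s=0.97$ and $\DR^2=2.1\times10^{-9}$. Then $\theta=1.371$ and $\nr=-0.0057$, and Eq.~(\ref{norm}) reads
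\be\label{mnum}
\mg\simeq\frac{1.59\times10^{12}~{\rm GeV}\;|\delta|^5}{1+\kappa-2\delta}.
\ee
A shift of $N_*$ by a few e-foldings changes this coefficient by about $20\%$, but does not affect Eq.~(\ref{norm}).

As an example we take $N_i=(14,15,16)$ and $\sigma_0=140/\pi\simeq44.6$. Then $\nu_i=(20,\frac{56}3,\frac{35}2)$, $e_1=56.17$, $e_2=1050$ and $e_3=6533$. The conditions (\ref{range}) hold for all $0<|\delta|\le1/24$. Table~\ref{tab} lists two models. Model I has the gravitino mass considered in~\cite{ADS}, and Model II has gauginos of several TeV.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Model I & Model II\\
\hline
$\delta$ & $-1/34$ & $-1/24$\\
$\kappa$ & $0.049$ & $0.098$\\
$A_1,A_2,A_3$ & $4.9,\,-2.9,\,0.52$ & $9.2,\,-5.5,\,0.98$\\
$W_{\rm flux}$ & $-8.9\times10^{-11}$ & $-1.2\times10^{-10}$\\
$C$ & $1.0\times10^{-24}$ & $2.9\times10^{-23}$\\
$\lambda_1$ & $3.4\times10^{-12}$ & $2.6\times10^{-11}$\\
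$\lambda_3$ & $4.1\times10^{8}$ & $5.4\times10^{7}$\\
$\mg$ (TeV) & $32$ & $170$\\
$H_{\rm inf}$ (TeV) & $2.5$ & $19$\\
$m_\sigma$ (TeV) & $4.5\times10^3$ & $1.7\times10^4$\\
$M_0$ (TeV) & $0.46$ & $3.5$\\
\end{tabular}
\end{ruledtabular}
\caption{Two models, evaluated from Eqs.~(\ref{Ai}) and (\ref{H})--(\ref{mnum}). The entries are rounded first-order values. The tuned parameters are defined by Eq.~(\ref{Ai}) with $\mu$ as in Appendix~\ref{appA}.}
\label{tab}
\end{table}

The negative running is common to cubic inflection points at this scale. It agrees with the Planck value $-0.0045\pm0.0067$~\cite{Planck}, and lies $2.3\sigma$ below the value $0.0062\pm0.0052$ obtained when ACT data are included~\cite{ACT}. A confirmed positive running would exclude the model.

\subsection{Tuning and corrections}

The model is fine-tuned. The three contributions to $W'(\sigma_0)$ cancel to about one part in $10^4$ in our examples, and this replaces the exponentially large prefactors. In addition, $\partial u'/\partial\mu\simeq-2$ at $y_1$, so $\mu-\mu_*\simeq\frac{27}{8}\sqrt{3/2}\,\delta^2\lambda_1$. This fixes $W_{\rm flux}$ to a relative accuracy of $5\times10^{-17}$ in Model I and $4\times10^{-15}$ in Model II. We also assume that the field starts on the plateau with negligible velocity.

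Corrections to $K$ move the tuned point without removing it. Let $K$ be any smooth function of $\sigma$ with $K_{T\overline T}(\sigma_0)=3k/4\sigma_0^2>0$, and let the uplift have logarithmic slope $-n<0$ at $\sigma_0$. In units of $W(\sigma_0)$, choose $D_TW={\cal O}(\delta)$, $W''=0$ and $W'''\propto\delta^{-3}$ at that point. For bounded $y$ the canonically normalized $F$-term is then $F_0(y^2/2+\mu)+{\cal O}(\delta^2)$, with $F_0={\cal O}(\delta)$. The term $-3e^KW^2$ varies only by ${\cal O}(\delta^3)$, because its $\sigma$-derivative is $-6e^KWD_TW$. Thus
\be
V=F_0^2\Big(\frac{y^2}{2}+\mu\Big)^2-3n\,\mg^2\delta^2y+{\rm const}+{\cal O}(\delta^3).
\ee
Normalizing $\delta$ by $2F_0^2=3n\mg^2\delta^2$ reproduces Eq.~(\ref{u0}), with $V=F_0^2u$. Since $\partial_\mu u'(y_1)$, $u'''(y_1)$ and $u''(y_2)$ are non-zero, the implicit function theorem gives an exact solution for small $\delta$.

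In the vacuum $F_0^2/4=3kM_0^2$, so $H_{\rm inf}=3\sqrt{3k}\,|M_0|$ and $\delta^2=8kM_0^2/(n\mg^2)$. Also $\lambda_3=\frac49(3k/2)^{-3/2}\delta^{-6}$. The right side of the second relation in Eq.~(\ref{main}) is therefore multiplied by $(n/2)^3k^{-4}$. For the $\alpha'$ correction $-\xi/(2\sigma)^{3/2}$~\cite{BBHL}, $k-1$ is of order $10^{-3}\xi$ in our examples.

\subsection{Role of the third condensate}\label{third}

With two condensates $\delta$ is no longer free. Setting $A_3=0$ in Eq.~(\ref{Ai}) gives
\be\label{two}
\delta^{-3}=-\nu_1\nu_2 ,
\ee
and Eq.~(\ref{ode}) holds with $\nu_3=0$. At large volume this branch has $\lambda_3\propto(a\sigma)^4$, which replaces the estimate $(a\sigma)^3$ of~\cite{ADS} once the vacuum energy is cancelled. By Eq.~(\ref{mnum}), $\mg=30$ TeV requires $a\sigma\simeq200$. This accounts for the large prefactors of~\cite{ADS,DDS}.

Equation~(\ref{two}) also provides a check against the published numerical solution of~\cite{LW}. Its parameters give $\sigma_0=148.03$, $\delta=-0.159$ and $\kappa=0.80$. Our first-order formulas place the inflection point at $\sigma=144.5$ and the minimum at $156.3$, with $V_0=2.4\times10^{-23}$ and $\lambda_3=3.0\times10^4$. The values reported there are $144.46$, $157.1$, $2.7\times10^{-23}$ and $3.7\times10^4$. The agreement is good even though $\kappa$ is not small.

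One may ask whether some other region of parameter space does as well. Fix the exponents $a_i$ and a compact interval of positive $\sigma$. Consider all real $(W_{\rm flux},A_i)$ and $C>0$ such that:

(a) The interval contains a stationary inflection point $\sigma_1$ and a Minkowski minimum $\sigma_2\ne\sigma_1$ on $\tau=0$, and $V$ is monotonic between them.

(b) The axion is not tachyonic at $\sigma_1$.

(c) The modulus satisfies $m_\sigma\ge\mg$.

Condition (a) neglects the small slope $\lambda_1$. Condition (c) is natural at low $\mg$, because the modulus must weigh at least tens of TeV to decay before nucleosynthesis~\cite{MR}. Define
\be
R=H_{\rm inf}|\lambda_3|/\mg .
\ee
This ratio does not depend on the overall scale of the potential. The observed spectrum requires $\mg=\pi\DR|\nr|/(2R)$, so a low scale means large $R$. In Appendix~\ref{appC} we prove the following.

{\it With two condensates, $R$ is bounded on this class of models. With three, every sequence with $R\to\infty$ is eventually of the form (\ref{data}), with $\delta\to0$, $\mu\to-3/2$, $y_1\to-1$ and $y_2\to2$.}

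Equation~(\ref{main}) therefore describes the low-scale limit of the whole three-condensate class.

\section{Supersymmetry Breaking and the Superparticle Spectrum}

We place the visible sector on $D7$-branes with gauge kinetic function $T$ and matter metrics $(T+\overline T)^{-n_i}$, sequestered from the anti-branes. The soft terms are then those of mixed modulus and anomaly mediation~\cite{CFNO,CJO}. Eliminating $\delta$ from the leading factors in Eqs.~(\ref{H}), (\ref{M0}) and (\ref{norm}), we obtain
\bea
H_{\rm inf}&=&3\sqrt3\,|M_0|\left(1-\tfrac23\kappa-2\delta\right),\\
|M_0|^5&=&\frac{\sqrt2}{36\pi}\frac{\mg^6}{\DR|\nr|}\left(1+\tfrac{13}3\kappa+\tfrac{11}2\delta\right).\label{cons}
\eea
These are the relations (\ref{main}) with their first corrections. For the spectrum used above, the leading term gives
\be\label{M0num}
|M_0|\simeq1.8~{\rm TeV}\left(\frac{\mg}{100~{\rm TeV}}\right)^{6/5}.
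\ee
A $20\%$ uncertainty in $\nr$ changes $M_0$ by only $4\%$.

The sign of $M_0$ is opposite to that of $\delta$, and we take $\delta<0$. The ratio of anomaly to modulus mediation is
\be
\alpha=\frac{\mg}{M_0\ln(M_{\rm P}/\mg)} .
\ee
It equals $2.2$ in Model I and $1.6$ in Model II, compared with $\alpha\simeq1$ in minimal KKLT. It was already known that a racetrack can change $\alpha$~\cite{CFNO,CJO}. Here its value follows from $\mg$ and the primordial spectrum.

For the masses at a scale $Q$ we use the one-loop solution of Choi, Jeong and Okumura~\cite{CJO}. Let $c_i=1-n_i$ and assume $\sum_ic_iY_i=0$, where $Y_i$ is the hypercharge. For gauginos, and for scalars with negligible Yukawa couplings, their result can be written as
\bea\label{soft}
M_a&=&M_0(1-z_a),\qquad z_a=\frac{b_ag_a^2(Q)}{8\pi^2}\,L,\nn\\
m_i^2&=&M_0^2\Big[c_i+\sum_a\frac{2C_a^i}{b_a}\,(2z_a-z_a^2)\Big],\nn\\
L&=&\ln\frac{M_{\rm GUT}}{Q}-\frac{\mg}{2M_0}.
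\eea
Here $b_a=(\frac{33}5,1,-3)$, the $C_a^i$ are quadratic Casimirs, and $M_{\rm GUT}=2\times10^{16}$ GeV. Two measured gaugino masses would determine $M_0$ and $\mg$. Equation~(\ref{cons}) would then predict the running of the spectral index, independently of the reheating history.

At $Q=M_0$ we find $L\simeq-3$ in Model I and $L\simeq5.4$ in Model II. For $-4\le L\le7$, with $g_1^2\le0.23$ and $g_2^2\le0.42$, Eq.~(\ref{soft}) gives
\be
m_{\tilde\ell}^2>(c_{\tilde\ell}-0.08)\,M_0^2
\ee
for both left- and right-handed sleptons. They are thus non-tachyonic for the usual weights $n_i=0$ or $1/2$. In~\cite{ADS} the brane flux suppressed $c_i$ to about $10^{-2}$, which caused the instability found there.

For $n_i=0$, Model II has $(M_1,M_2,M_3)\simeq(3.2,3.4,4.3)$ TeV and sleptons at $3.6$--$3.7$ TeV. Model I serves for comparison with~\cite{ADS}, but its gluino is too light to have escaped the LHC. A gluino above 2 TeV requires $\mg\gtrsim100$ TeV on this branch.

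We have not analyzed the Higgs sector, the third generation, or charge and color breaking directions at large field values. Gravitinos of this mass decay before nucleosynthesis, but their decays can still overproduce a stable lightest superparticle~\cite{gravitino}.

\section{Conclusion}

We have shown that low-scale volume modulus inflation does not need magnetized branes or exponentially large prefactors. Three condensates can bring the superpotential close to a triple zero. There the inflection point approaches the vacuum, and the cubic coupling becomes large at fixed volume. The solutions have vanishing vacuum energy and a heavy axion. Under conditions (a)--(c), they are the only low-scale limit with three condensates, and there is none with two.

The limiting potential is fixed by $\mg$ and $M_0$. The link between inflation and soft masses proposed in~\cite{ADS} thereby becomes the pair of relations (\ref{main}), which contain no superpotential parameters. The severe tuning of $W_{\rm flux}$, the initial conditions and the embedding in a compact Calabi-Yau remain open.

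\appendix

\section{Existence at finite $\delta$}\label{appA}

Assume Eq.~(\ref{range}). Let $\mu\in[-2,-1]$, $y\in[-\frac32,3]$ and $r=|y|$. Then $\rho>0.996$, and $e_2\le e_1^2/3$ gives $e_2\delta^4\le1/300$.

{\it Bounds.} On any subinterval containing $0$ on which $|g'''|\le1/6$, we have
\be\label{gb}
|g''-1|\le\frac r6,\quad|g'-y|\le\frac{r^2}{12},\quad\Big|g-\frac{y^2}2\Big|\le\frac{r^3}{36}.
\ee
Equation~(\ref{ode}) then gives
\be
|g'''|\le\frac{1.5}{10}+\frac{3.75}{300}+\frac{1.263}{500}<\frac16 .
\ee
The strict bound holds at $y=0$, so by continuity Eq.~(\ref{gb}) holds on the whole interval. From Eq.~(\ref{f}),
\be
\Big|f-\mu-\frac{y^2}2\Big|\le\frac{r^3}{34}+\frac r{40},
\ee
and in particular $f>-2.001$. We will use these values:
\begin{center}
\begin{tabular}{c|c|c|c}
$r$ & $|g'|$ & $f-\mu$ & $\max|w-1|$\\
\hline
$1/2$ & $[0.479,0.521]$ & $[0.108,0.142]$ & $0.007$\\
$1$ & $[0.916,1.084]$ & $[0.445,0.555]$ & $0.027$\\
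$3/2$ & $[1.312,1.688]$ & $[0.988,1.262]$ & $0.061$\\
$2$ & $[1.666,2.334]$ & $[1.714,2.286]$ & $0.112$\\
$3$ & $[2.25,3.75]$ & $[3.63,5.37]$ & $0.263$
\end{tabular}
\end{center}
Set $\tau=\sigma_0\delta^2\chi$. Using $f'=\rho g'-\delta w/2$ in Eqs.~(\ref{exact}) and (\ref{lap}), we find
\bea
u''&=&2g''f+2\rho g'^2-5\delta g'w,\label{u2}\\
u'''&=&2g'''f+6\rho g'g''-6\delta g''w-3\delta^2g'^2,\label{u3}\\
u_{,\chi\chi}&=&2\rho g'^2-2g''f-3\delta g'w.\label{uax}
\eea

{\it The vacuum.} On $[0,1]$ we have $f<0\le g'$, so $u'<0$. At $y=3$ we have $g'f>3.6>w^2$, so $u'>0$. At a zero of $u'$ in $(1,3)$, $f$ is positive and Eq.~(\ref{u2}) gives $u''>g'(2g'-5|\delta|w)>0$. There is therefore exactly one such zero, $y_2$, and it depends continuously on $\mu$. We fix $C$ by $u(y_2)=0$. Since $f=w^2/g'$ there,
\be
6C=W'(\sigma W'-D)=\sigma W'^2\Big(1-\frac{2\delta w}{\rho g'}\Big)>0 .
\ee

{\it The inflection point.} The slope of $V$ has the sign of $\Phi=\rho u'-2\delta^2u$, and
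\be
\Phi'=\rho u''-\delta^2u',\qquad\Phi''=\rho u'''.
\ee
On $[0,y_2)$ we have $u'<0<u$, so $\Phi<0$. On $[-\frac32,0]$ we have $\delta^2|u'|<0.03$. Bounding Eqs.~(\ref{u2}) and (\ref{u3}) term by term gives
\bea
u''&\ge&-2.53+3.42-0.45\quad{\rm at}~y=-\tfrac32,\nn\\
u'''&\le&0.67-2.14+0.40\quad{\rm on}~[-\tfrac32,-\tfrac12],\nn\\
u''&\le&-1.57+0.55+0.14\quad{\rm on}~[-\tfrac12,0].
\eea
Thus $\Phi$ has a unique maximum on $[-\frac32,0]$. It lies at a point $y_1\in(-\frac32,-\frac12)$, where $\Phi''<0$. Its value $\Psi(\mu)$ is continuous in $\mu$.

For $\mu=-1$ and $y\le0$, the bound $r(1-r^2/2)<0.545$ gives
\be
g'f\le\tfrac98\,(0.545+0.206)<0.85<w^2 .
\ee
Hence $u'<0<u$ for all $y<y_2$, and $\Psi(-1)<0$.

For $\mu=-2$ we have $u'(-1)\ge2(0.916\cdot1.445-1.027^2)>0.53$. On $[-1,3]$ we have $-u'\le2(1.6+3.75\cdot2.001)<18.3$, so $u(-1)<73.2$. Hence $\Phi(-1)>0.52-0.37$, and $\Psi(-2)>0$.

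Let $\mu_*$ be the largest zero of $\Psi$ in $(-2,-1)$. At this value $\Phi(y_1)=\Phi'(y_1)=0$, $\Phi''(y_1)<0$, and $\Phi<0$ on $(y_1,y_2)$. For $\mu>\mu_*$, $\Psi$ is negative and tends to zero as $\mu\to\mu_*$. This produces every sufficiently small $\lambda_1>0$.

{\it The axion.} For $0<y\le y_2$, $u'\le0$ implies $f\le w^2/g'$. We use this for $y\ge3/2$ and the table otherwise. The three terms of Eq.~(\ref{uax}) are then bounded below by
\be
\begin{array}{ll}
0+0.74-0.17,&\quad r\le1,\\
1.67-0.66-0.27,&\quad1\le r\le\frac32,\\
3.44-2.52-0.39,&\quad\frac32\le y\le\min(2,y_2),\\
5.55-2.88-0.72,&\quad2\le y\le y_2 .
\end{array}
\ee
Each sum is positive, which completes the proof.

\section{First-order corrections}\label{appB}

To first order in $\delta$ and $\kappa$, Eq.~(\ref{ode}) gives $g=y^2/2-\kappa y^3/6$. Writing $\mu=-3/2+\mu_1$, we have
\bea
u'&=&(y+1)^2(y-2)+P(y),\nn\\
P&=&2\mu_1y+\left(\tfrac32\kappa-3\delta\right)y^2-\tfrac56\kappa y^4 .
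\eea
The difference between $\Phi$ and $u'$ is of second order. The double root survives if $P(-1)=0$, that is, if $\mu_1=\kappa/3-3\delta/2$. Then
\bea
y_1&=&-1+\tfrac16P'(-1)=-1+\tfrac16\kappa+\tfrac12\delta,\nn\\
y_2&=&2-\tfrac19P(2)=2+\tfrac23\kappa+2\delta .
\eea
At these points
\bea
u(y_1)&=&\tfrac{27}4-\int_{-1}^2P\,dy=\tfrac{27}4(1+2\delta),\nn\\
u'''(y_1)&=&6y_1+P''(-1)=-6\left(1+\kappa+\tfrac12\delta\right),\nn\\
u''(y_2)&=&3y_2^2-3+P'(2)=9\left(1-\tfrac43\kappa+\delta\right),\nn\\
f(y_2)&=&\tfrac12\left(1+\tfrac23\kappa+3\delta\right).
\eea
Equation~(\ref{f}) gives $\mg=\hat m(1+3\delta/2)$. To the same order $d\phi=\sqrt{3/2}\,\delta^2dy$, so
\bea
H_{\rm inf}^2=\delta^2\hat m^2u(y_1),&\quad&\lambda_3=-\Big(\frac23\Big)^{3/2}\frac{u'''(y_1)}{2\delta^6u(y_1)},\nn\\
m_\sigma^2=\frac{2\hat m^2u''(y_2)}{\delta^2},&\quad&M_0=-\delta\,\hat mf(y_2).
\eea
Substitution yields Eqs.~(\ref{H})--(\ref{M0}).

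\section{Uniqueness of the low-scale limit}\label{appC}

Take a sequence of models with two or three condensates that obey (a)--(c) and have $R\to\infty$. Rescale $W$, and $C$ with it, so that $W_{\rm flux}^2+\sum_iA_i^2=1$. Vanishing vacuum energy implies
\be\label{Cb}
0<C\le3\sigma_2^2\mg^2 ,
\ee
so all parameters are bounded. It suffices to prove the claim for any subsequence along which the parameters, $\sigma_1$ and $\sigma_2$ converge. Zeros are counted with multiplicity.

{\it Step 1: the $A_i$ do not all tend to zero.} Suppose they do. Along a further subsequence, $U/\max|A_i|$ converges to $\hat U=\sum_i\beta_ie^{-a_i\sigma}+\beta_0$, where the exponential terms do not all vanish. The constant $\beta_0$ is finite because $U(\sigma_2)=0$.

The critical points of $\hat V=\hat U/\sigma^2$ are the zeros of $h=\sigma\hat U_{,\sigma}-2\hat U$. A non-zero sum of at most three real exponentials has at most two zeros, so the same is true of $h_{,\sigma\sigma}=\sigma\hat U_{,\sigma\sigma\sigma}$ on $\sigma>0$. Since $h_{,\sigma}\to0$ at infinity, Rolle's theorem allows $h_{,\sigma}$ at most two zeros, and $h$ at most three.

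The limits of $\sigma_1$ and $\sigma_2$ already supply three zeros. But $\hat V$ vanishes at $\sigma_2$ and at infinity, so $h$ changes sign somewhere beyond $\sigma_2$. This is either a new zero or a zero of odd order, at least three, at $\sigma_1$. In both cases $h$ has at least four zeros, a contradiction.

The limiting potential is therefore analytic and not constant. Indeed, $U$ contains an uncancelled term $\sigma a_i^2A_i^2e^{-2a_i\sigma}$, where $a_i$ is the largest exponent with $A_i\neq0$.

{\it Step 2: $\sigma_1-\sigma_2\to0$.} Otherwise monotonicity gives $V_0>0$ in the limit. Since $R=|V_{,\phi\phi\phi}|/(2\sqrt{3V_0}\,\mg)$ diverges, we must have $\mg\to0$, and so $C\to0$ by Eq.~(\ref{Cb}).

For $C=0$ we have $U=W'(D-\sigma W')$, and the stationarity condition $\sigma U_{,\sigma}=2U$ reduces to $D(\sigma W''-2W')=0$. Since $V_0>0$ requires $D\ne0$, the right side of Eq.~(\ref{lap}) vanishes. This gives
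\be
V_{,\sigma\sigma}+V_{,\tau\tau}=-2V_0/\sigma_1^2<0,
\ee
which is the trace identity of~\cite{BO1}. It contradicts $V_{,\sigma\sigma}=0$ and condition (b).

{\it Step 3: the limit is a triple zero.} As the two points merge, $V_{,\sigma\sigma}(\sigma_2)\to0$. Condition (c) gives $\mg\to0$, and hence $C\to0$. At the common limit point we thus have $W=0$. Then $U=\sigma W'^2=0$, and finally $U_{,\sigma\sigma}=2\sigma W''^2=0$.

With two condensates, $W'=W''=0$ forces $A_1=A_2=0$, contrary to Step 1. No such sequence exists, so $R$ is bounded. With three condensates, the same reasoning shows that $W'''\ne0$ at the limit point.

{\it Step 4: the scaling.} Far enough along the sequence, $W''$ has a simple zero $\sigma_0$ near the limit point. Put $x=\sigma/\sigma_0-1$, and rescale $W$ by a real factor so that
\be
W=s+px+\tfrac16x^3+{\cal O}(x^4),\qquad s,p\to0 .
\ee
Let $q=2p-3s$, and let $x_{1,2}$ correspond to $\sigma_{1,2}$. Define $\ell=\max(|x_1|,|x_2|,|q|^{1/2},|p|^{2/3})$, which tends to zero. For $x={\cal O}(\ell)$, Eq.~(\ref{Us}) gives
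\be
\sigma_0^2U_{,\sigma}=x^3+qx-2p^2+{\cal O}(\ell^{7/2}),
\ee
and $U={\cal O}(\ell^4)$ because $U(x_2)=0$.

Set $z=x/\ell$ and pass to a subsequence on which $q/\ell^2\to\hat q$, $p/\ell^{3/2}\to\hat p$ and $x_{1,2}/\ell\to z_{1,2}$. Then $\sigma_0^2\ell^{-3}(U_{,\sigma}-2U/\sigma)$ converges, with its $z$-derivatives, to
\be
z^3+\hat qz-2\hat p^2=(z-z_1)^2(z-z_2).
\ee
Comparing coefficients gives $z_2=-2z_1$, $\hat q=-3z_1^2$ and $\hat p^2=-z_1^3$. By the definition of $\ell$ these numbers cannot all vanish, so $z_1=-|\hat p|^{2/3}\ne0$. In the variables of Eq.~(\ref{data}), $p=\delta^3$, $q=2\delta^4\mu$ and $x=\delta^2y$. Therefore $\delta\to0$, $\mu\to-3/2$, $y_1\to-1$ and $y_2\to2$, as claimed.

\end{document}
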